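# A short proof of the explicit approximation of the invariant measure for SDDEs with nonlinear diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Mao and Song introduced a truncated Euler–Maruyama segment process (TEMSP) for stochastic delay differential equations (SDDEs) whose drift and diffusion may both grow superlinearly. They proved that it has a unique invariant measure, that its law approaches this measure uniformly in the step size, and that this measure tends to the exact one as the step size vanishes. We give a short proof of all three statements, under the same hypotheses and for the same step sizes. Every long-time estimate comes from one nonnegative supermartingale on the time grid. The argument also gives an explicit error bound and recovers the ergodicity of the exact equation.

**Keywords:** stochastic delay differential equations, truncated Euler–Maruyama segment process, numerical invariant measure, maximal inequality

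## 1 Introduction

A system with memory and persistent noise usually does not settle at an equilibrium point. Its long-time behaviour is described instead by an invariant measure on a space of paths. Such a measure is rarely known in closed form, so one needs numerical schemes that reproduce it.

For globally Lipschitz coefficients, the Euler–Maruyama (EM) scheme was studied in [1, 13]. Li, Mao and Song [8] allowed a superlinear diffusion coefficient and kept the scheme explicit. Later work treats implicit schemes [2, 9, 15], and infinite delay with a diffusion of linear growth [7]. Wang and Tian [16, 17] approach the exact invariant measure through strong error bounds that are uniform in time. Their route bypasses the numerical invariant measure, and their treatment of nonlinear diffusion in [16] uses an implicit scheme, polynomial growth and stronger dissipativity. We know of no other proof of the theorems of [8] in their original generality.

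The equation is
$$
\mathrm dx(t)=f(x(t),x(t-\tau))\,\mathrm dt+g(x(t),x(t-\tau))\,\mathrm dW(t),\qquad t>0, \tag{1.1}
$$
with $x=\xi$ on $[-\tau,0]$. Here $\tau>0$, $f:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ and $g:\mathbb R^d\times\mathbb R^d\to\mathbb R^{d\times m}$. The process $W$ is an $m$-dimensional Brownian motion with respect to a filtration $\{\mathcal F_t\}$ satisfying the usual conditions.

The proof in [8] uses seven lemmas and two propositions, together with an earlier convergence analysis of the scheme and the ergodic theorem of [18]. It has to meet three difficulties.

- **Boundedness.** A whole segment must be bounded, although it contains $\tau/\Delta$ steps of size $\Delta$. In [8] this takes an auxiliary continuous-time process, Itô's formula and stopping times.
- **Attraction.** Two segments must approach each other in the supremum norm. In [8] this is deduced from attraction at single times through a modulus of continuity that is uniform in time and in $\Delta$. Small and large step sizes are treated separately.
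- **Passage to the limit.** The numerical and exact invariant measures must be compared.

We remove the first two difficulties together. The one-step inequalities for the scheme hold conditionally on the past, and in that form they produce a nonnegative supermartingale. Its maximal inequality controls all the grid points of a segment at once, however many there are (Lemma 4.1). Boundedness and exponential attraction in $L^1$ are two substitutions into this lemma (Proposition 3). For the third difficulty, convergence in probability on a bounded interval is enough (Lemma 4.2), and this needs no moment bound on the scheme.

The ingredients have a history. The scheme, the one-step computations and their exponential weights come from [8, Lemmas 4.1 and 4.6]. The Cauchy-sequence construction of the invariant measure is also that of [8]; see [20] for an earlier use. Supermartingale bounds for delay equations go back to Kushner [6], and Wu, Mao and Szpruch [19] used semimartingale convergence for the almost sure stability of EM schemes. Lowering the moment in order to bound a supremum is the idea behind the stochastic Gronwall lemmas [5, 14], of which Lemma 4.1 is an elementary dissipative relative. Lemma 4.2 is a standard localization, as in [4, 11]. Our contribution is to show that these tools make the path-regularity analysis of [8] unnecessary.

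Section 2 fixes the notation and hypotheses. Section 3 describes the scheme and states the theorems, which are proved in Section 4. Section 5 revisits the example of [8], and Section 6 is a summary.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert–Schmidt norm of a matrix. Let $C=C([-\tau,0];\mathbb R^d)$ carry the supremum norm $\|\cdot\|$. Let $B(R)$ be its closed ball of radius $R$ about $\mathbf 0$, and $B^c(R)$ the complement. An *initial datum* is an $\mathcal F_0$-measurable $C$-valued random variable. When we write $\xi\in C$, the datum is deterministic.

The Fortet–Mourier distance on the set $\mathcal P(C)$ of Borel probability measures is
$$
d_\Xi(\rho_1,\rho_2)=\sup_{\Psi\in\Xi}\Big|\int_C\Psi\,\mathrm d\rho_1-\int_C\Psi\,\mathrm d\rho_2\Big|,
$$
where $\Xi$ consists of the $1$-Lipschitz functions $\Psi:C\to[-1,1]$. If $X_1,X_2$ have laws $\rho_1,\rho_2$, then
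$$
d_\Xi(\rho_1,\rho_2)\le\mathbb E\big(2\wedge\|X_1-X_2\|\big). \tag{2.1}
$$

The hypotheses are those of [8].

**(H1)** For each $R>0$ there is $\ell_R>0$ such that, whenever $|x|,|\bar x|,|y|,|\bar y|\le R$,
$$
|f(x,y)-f(\bar x,\bar y)|\vee|g(x,y)-g(\bar x,\bar y)|\le\ell_R\big(|x-\bar x|+|y-\bar y|\big).
$$

**(H2)** There are $\alpha\ge2$, $a_1\ge0$ and $a_2>a_3\ge0$ such that, for all $x,y$,
$$
2\langle x,f(x,y)\rangle+|g(x,y)|^2\le a_1-a_2|x|^\alpha+a_3|y|^\alpha .
$$

**(H3)** There are $b_1>b_2\ge0$, $b_3>b_4\ge0$ and a continuous $V:\mathbb R^d\times\mathbb R^d\to[0,\infty)$, vanishing on the diagonal, such that, for all $x,\bar x,y,\bar y$,
$$
\begin{aligned}
&2\langle x-\bar x,f(x,y)-f(\bar x,\bar y)\rangle+|g(x,y)-g(\bar x,\bar y)|^2\\
&\qquad\le-b_1|x-\bar x|^2+b_2|y-\bar y|^2-b_3V(x,\bar x)+b_4V(y,\bar y).
\end{aligned}
$$

Setting $y=\bar y=0$ in (H3) and using (H1) gives
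$$
b_3V(x,\bar x)\le2\ell_R|x-\bar x|^2\qquad\text{for }|x|,|\bar x|\le R. \tag{2.2}
$$

Apart from basic stochastic calculus, we use three classical facts.

**(F1)** Under (H1) and (H2), equation (1.1) has a unique global continuous solution $x^\xi$ for every $\xi\in C$ [10, Theorem 2.4]. By uniqueness, the segments $x_t^\xi=x^\xi(t+\cdot)\in C$ form a time-homogeneous Markov process (see [12, Chapter III]). We write $\mu_t^\xi=Q_t(\xi,\cdot)$ for the law of $x_t^\xi$.

**(F2)** The metric $d_\Xi$ is complete and metrizes weak convergence [3, Sections 11.3 and 11.5]. In particular, $\rho\mapsto\rho P$ is $d_\Xi$-continuous whenever the Markov kernel $P$ is Feller, that is, preserves bounded continuous functions.

**(F3)** A nonnegative supermartingale $S_0,\dots,S_k$ satisfies the maximal inequality $\mathbb P\{\max_iS_i\ge r\}\le\mathbb ES_0/r$ for all $r>0$. Consequently
$$
\mathbb E\max_{0\le i\le k}\sqrt{S_i}\le\int_0^\infty\Big(1\wedge\frac{\mathbb ES_0}{r^2}\Big)\mathrm dr=2\sqrt{\mathbb ES_0}. \tag{2.3}
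$$

## 3 Main results

By (H1) there is a continuous, strictly increasing, unbounded function $\Phi:[1,\infty)\to[0,\infty)$ such that
$$
|f(x,y)-f(\bar x,\bar y)|\le\Phi(R)\big(|x-\bar x|+|y-\bar y|\big) \tag{3.1}
$$
whenever $R\ge1$ and $|x|,|\bar x|,|y|,|\bar y|\le R$. Fix such a $\Phi$ and a number $\nu\in(0,1/2)$, and put
$$
K=1\vee\Phi(1)\vee|f(0,0)|\vee|g(0,0)|^2.
$$
Step sizes always have the form $\Delta=\tau/N\in(0,1)$ with $N$ an integer, and $t_k=k\Delta$.

Let $\Gamma$ be the nearest-point projection of $\mathbb R^d$ onto the closed ball about $0$ of radius $r_\Delta=\Phi^{-1}(K\Delta^{-\nu})$. Thus $\Gamma(0)=0$ and $\Gamma(x)=(|x|\wedge r_\Delta)x/|x|$ for $x\neq0$. As a projection onto a convex set, $\Gamma$ is $1$-Lipschitz. Also, $r_\Delta\to\infty$ as $\Delta\to0$.

With $\Delta W_k=W(t_{k+1})-W(t_k)$, the truncated EM scheme of [8] is
$$
\begin{cases}
u_k^\xi=\Gamma(\xi(t_k)),&-N\le k\le0,\\[2pt]
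u_{k+1}^\xi=\Gamma\big(u_k^\xi+f(u_k^\xi,u_{k-N}^\xi)\Delta+g(u_k^\xi,u_{k-N}^\xi)\Delta W_k\big),&k\ge0.
\end{cases} \tag{3.2}
$$
Let $y^{\xi,\Delta}$ equal $\Gamma\circ\xi$ on $[-\tau,0]$, and let it interpolate the points $(t_k,u_k^\xi)$ linearly on $[0,\infty)$. The TEMSP is
$$
Y_{t_k}^{\xi,\Delta}(\theta)=y^{\xi,\Delta}(t_k+\theta),\qquad\theta\in[-\tau,0],\quad k\ge0,
$$
and $\mu_{t_k}^{\xi,\Delta}$ denotes the law of $Y_{t_k}^{\xi,\Delta}$.

**Lemma 3.1.** *Under (H1), the TEMSP is a time-homogeneous Markov chain with a Feller kernel $P_\Delta$. If $\xi$ has law $\rho$, then $\mu_{t_k}^{\xi,\Delta}=\rho P_\Delta^k$ for $k\ge1$.*

*Proof.* The first step has the form $Y_{t_1}^{\xi,\Delta}=H(\xi,\Delta W_0)$, where $H:C\times\mathbb R^m\to C$ is continuous because $f$, $g$ and $\Gamma$ are. The segment $Y_{t_k}^{\xi,\Delta}$ has endpoints $u_{k-N}^\xi$ and $u_k^\xi$, and $\Gamma$ fixes its values because the ball is convex. Hence $Y_{t_{k+1}}^{\xi,\Delta}=H(Y_{t_k}^{\xi,\Delta},\Delta W_k)$. Since $\Delta W_k$ is independent of $\mathcal F_{t_k}$, we may take $P_\Delta(X,\cdot)$ to be the law of $H(X,\Delta W_0)$. This kernel is Feller by dominated convergence. ∎

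Fix $\hat\Delta\in(0,1)$ such that $\kappa:=K^2\hat\Delta^{1-2\nu}$ satisfies
$$
a_2-6\kappa>a_3,\qquad b_1-4\kappa>b_2. \tag{3.3}
$$

**Theorem 1.** *Assume (H1)–(H3). For each $\Delta\in(0,\hat\Delta]$, the TEMSP has exactly one invariant measure $\pi^\Delta\in\mathcal P(C)$. For every initial datum $\xi$,*
$$
\lim_{t_k\to\infty}d_\Xi\big(\mu_{t_k}^{\xi,\Delta},\pi^\Delta\big)=0\qquad\text{uniformly in }\Delta\in(0,\hat\Delta].
$$
*For each $M>0$, the convergence is also uniform over all $\xi$ with $\mathbb E\|\xi\|\le M$. More precisely, there are $L,\lambda>0$ such that, for all $\Delta\in(0,\hat\Delta]$, $k\ge1$, $R>0$ and $\xi$,*
$$
d_\Xi\big(\mu_{t_k}^{\xi,\Delta},\pi^\Delta\big)\le2LR\sqrt{1+\ell_R}\,e^{-\lambda t_k}+\frac{2L}R+2\,\mathbb P\{\|\xi\|>R\}. \tag{3.4}
$$

**Theorem 2.** *Assume (H1)–(H3). The segment process of (1.1) has exactly one invariant measure $\pi\in\mathcal P(C)$, and*
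$$
\lim_{\Delta\to0}d_\Xi(\pi,\pi^\Delta)=0.
$$
*Moreover, $d_\Xi(\mu_t^\xi,\pi)\to0$ as $t\to\infty$ for every $\xi\in C$.*

**Remark 1.** These statements contain Theorems 1 and 2 of [8], and (3.3) is the step-size restriction used there. In [8] it is also assumed that $\nu\le1/3$, that $\sup_\theta\mathbb E|\xi(\theta)|^\alpha<\infty$, and that $\Phi$ satisfies a stronger form of (3.1) involving $g$. We do not need these assumptions. The existence, uniqueness and attractivity of $\pi$ are due to Wang, Wu and Mao [18]. They are an input in [8] and a by-product here.

## 4 Proofs of theorems

We begin with the inequality that carries the long-time analysis.

**Lemma 4.1.** *Let $p>q\ge0$ and $c,A\ge0$. Let $0\le Z_k\le U_k$, $k\ge-N$, be integrable random variables. Suppose that they are constants not exceeding $A$ for $k\le0$, that they are $\mathcal F_{t_k}$-measurable for $k>0$, and that*
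$$
\mathbb E(Z_{k+1}\mid\mathcal F_{t_k})\le Z_k+\big(c-pU_k+qU_{k-N}\big)\Delta,\qquad k\ge0. \tag{4.1}
$$
*Then there are $L_0,\gamma>0$, depending only on $p,q,\tau$, such that*
$$
\mathbb E\max_{0\vee(k-N)\le i\le k}\sqrt{Z_i}\le L_0\sqrt{c+Ae^{-\gamma t_k}},\qquad k\ge0. \tag{4.2}
$$

*Proof.* Choose $\gamma>0$ with $\gamma+qe^{\gamma\tau}\le p$, and put $w_i=e^{\gamma t_i}$. Fix $k$ and define, for $0\le i\le k$,
$$
S_i=w_iZ_i+q\Delta\sum_{j=i}^{i+N-1}w_{j+1}U_{j-N}+c\Delta\sum_{j=i}^{k-1}w_{j+1}.
$$
This sequence is nonnegative and adapted. For $i<k$,
$$
S_{i+1}-S_i=w_{i+1}Z_{i+1}-w_iZ_i+w_{i+1}\big(qe^{\gamma\tau}U_i-qU_{i-N}-c\big)\Delta .
$$
By (4.1), $Z_i\le U_i$ and $w_{i+1}-w_i\le\gamma\Delta w_{i+1}$,
$$
\mathbb E(S_{i+1}-S_i\mid\mathcal F_{t_i})\le w_{i+1}\big(\gamma-p+qe^{\gamma\tau}\big)U_i\,\Delta\le0.
$$
So $S$ is a supermartingale. Since $\Delta<1$, its initial value satisfies
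$$
S_0\le A+q\tau e^{\gamma\tau}A+c\int_0^{t_{k+1}}e^{\gamma s}\,\mathrm ds\le(1+p\tau)A+\frac{ce^\gamma}{\gamma}w_k .
$$
For the indices in (4.2) we have $Z_i\le S_i/w_i\le e^{\gamma\tau}S_i/w_k$. By (2.3), the left side of (4.2) is therefore at most $2(e^{\gamma\tau}S_0/w_k)^{1/2}$, which proves the lemma. ∎

Two choices of $(Z,U)$ now give boundedness and attraction.

**Proposition 3.** *Assume (H1)–(H3). There are $L,\lambda>0$ such that, for all $\Delta\in(0,\hat\Delta]$, $k\ge0$, $R>0$ and $\xi,\zeta\in B(R)$,*
$$
\mathbb E\|Y_{t_k}^{\mathbf 0,\Delta}\|\le L, \tag{4.3}
$$
$$
\mathbb E\|Y_{t_k}^{\xi,\Delta}-Y_{t_k}^{\zeta,\Delta}\|\le L\sqrt{1+\ell_R}\,e^{-\lambda t_k}\|\xi-\zeta\|. \tag{4.4}
$$

*Proof.* Write $f_k^\xi=f(u_k^\xi,u_{k-N}^\xi)$ and $g_k^\xi=g(u_k^\xi,u_{k-N}^\xi)$. These are bounded, because $|u_k^\xi|\le r_\Delta$. For bounded $\mathcal F_{t_k}$-measurable $v,F,G$,
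$$
\mathbb E\big(|v+F\Delta+G\Delta W_k|^2\mid\mathcal F_{t_k}\big)=|v|^2+\big(2\langle v,F\rangle+|G|^2+\Delta|F|^2\big)\Delta. \tag{4.5}
$$
Note also that $|f(0,0)|\le\Phi(r_\Delta)$ and $\Delta\,\Phi(r_\Delta)^2=K^2\Delta^{1-2\nu}\le\kappa$.

*Step 1: boundedness.* Put $Z_k=|u_k^{\mathbf 0}|^2$ and $U_k=1+|u_k^{\mathbf 0}|^\alpha$, so that $Z_k\le U_k$. By (3.1),
$$
\Delta|f_k^{\mathbf 0}|^2\le3\kappa(1+Z_k+Z_{k-N}).
$$
Apply (4.5) to $(u_k^{\mathbf 0},f_k^{\mathbf 0},g_k^{\mathbf 0})$, and use $|\Gamma(x)|\le|x|$ and (H2). This gives (4.1) with
$$
p=a_2-3\kappa,\qquad q=a_3+3\kappa,\qquad c=a_1+a_2+3\kappa.
$$
Here $p>q$ by (3.3), and we may take $A=1$. The norm of a piecewise linear path is largest at a node, so (4.2) gives (4.3).

*Step 2: attraction.* This time put
$$
p=b_1-2\kappa,\qquad q=(b_2+2\kappa)\vee\frac{pb_4}{b_3}.
$$
Then $p>q$ by (3.3) and $b_3>b_4$. Let
$$
Z_k=|u_k^\xi-u_k^\zeta|^2,\qquad U_k=Z_k+\frac{b_3}{p}V(u_k^\xi,u_k^\zeta).
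$$
By (3.1), $\Delta|f_k^\xi-f_k^\zeta|^2\le2\kappa(Z_k+Z_{k-N})$. Apply (4.5) to $(u_k^\xi-u_k^\zeta,\,f_k^\xi-f_k^\zeta,\,g_k^\xi-g_k^\zeta)$. Since $\Gamma$ is $1$-Lipschitz, (H3) yields
$$
\begin{aligned}
\mathbb E(Z_{k+1}\mid\mathcal F_{t_k})&\le Z_k+\big(-pU_k+(b_2+2\kappa)Z_{k-N}+b_4V(u_{k-N}^\xi,u_{k-N}^\zeta)\big)\Delta\\
&\le Z_k+(-pU_k+qU_{k-N})\Delta .
\end{aligned}
$$
This is (4.1) with $c=0$. By (2.2), we may take $A=(1+2\ell_R/p)\|\xi-\zeta\|^2$.

The difference $y^{\xi,\Delta}-y^{\zeta,\Delta}$ is piecewise linear after time $0$ and bounded by $\|\xi-\zeta\|$ before it. Hence
$$
\|Y_{t_k}^{\xi,\Delta}-Y_{t_k}^{\zeta,\Delta}\|\le\max_{0\vee(k-N)\le i\le k}\sqrt{Z_i}+\mathbf 1_{\{t_k<\tau\}}\|\xi-\zeta\|.
$$
Take $\lambda=\gamma/2$ and bound the indicator by $e^{\lambda(\tau-t_k)}$. Then (4.2) gives (4.4), after enlarging $L$. ∎

**Proof of Theorem 1.** Write $P=P_\Delta$ and $\phi_R(t)=LR\sqrt{1+\ell_R}\,e^{-\lambda t}$. For $\rho\in\mathcal P(C)$, $k\ge1$ and $R>0$, Lemma 3.1, (2.1) and (4.4) give
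$$
d_\Xi(\rho P^k,\delta_{\mathbf 0}P^k)\le\int_C\mathbb E\big(2\wedge\|Y_{t_k}^{X,\Delta}-Y_{t_k}^{\mathbf 0,\Delta}\|\big)\rho(\mathrm dX)\le\phi_R(t_k)+2\rho(B^c(R)). \tag{4.6}
$$
Take $\rho=\delta_{\mathbf 0}P^j$. By (4.3) and Markov's inequality,
$$
d_\Xi(\delta_{\mathbf 0}P^{k+j},\delta_{\mathbf 0}P^k)\le\phi_R(t_k)+2L/R\qquad\text{for all }j\ge0. \tag{4.7}
$$
Choosing first $R$ and then $k$ large shows that $\{\delta_{\mathbf 0}P^k\}$ is Cauchy. By (F2) it has a limit $\pi^\Delta$, and $\pi^\Delta P=\lim_k\delta_{\mathbf 0}P^{k+1}=\pi^\Delta$.

Let $j\to\infty$ in (4.7) and add (4.6). For every $\rho\in\mathcal P(C)$,
$$
d_\Xi(\rho P^k,\pi^\Delta)\le2\phi_R(t_k)+2L/R+2\rho(B^c(R)).
$$
This is (3.4). The right side depends on $\Delta$ only through $t_k$, and it tends to zero when $t_k\to\infty$ and then $R\to\infty$. This proves convergence uniformly in $\Delta$. If $\rho$ is invariant, the left side equals $d_\Xi(\rho,\pi^\Delta)$, so $\rho=\pi^\Delta$. Finally, if $\rho$ is the law of $\xi$ and $\mathbb E\|\xi\|\le M$, then $\rho(B^c(R))\le M/R$, which gives the uniformity in $\xi$. ∎

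Theorem 2 needs one more ingredient, namely consistency on bounded intervals. From now on, $\underline t=\Delta\lfloor t/\Delta\rfloor$.

**Lemma 4.2.** *Assume (H1) and (H2). For every $\xi\in C$ and $T>0$,*
$$
\sup_{-\tau\le t\le T}|y^{\xi,\Delta}(t)-x^\xi(t)|\longrightarrow0\qquad\text{in probability as }\Delta\to0.
$$

*Proof.* We may assume that $T$ is a multiple of $\tau$, and hence a grid point. Write $x=x^\xi$, $y=y^{\xi,\Delta}$ and $x^*=\sup_{[-\tau,T]}|x|$. Put
$$
\eta_\Delta=\sup\{|x(s)-x(t)|:\ s,t\in[-\tau,T],\ |s-t|\le\Delta\}.
$$
By path continuity, $x^*<\infty$ and $\eta_\Delta\to0$ almost surely.

Let $z$ be the ordinary EM approximation, so that $z=\xi$ on $[-\tau,0]$ and
$$
\mathrm dz(t)=f(z(\underline t),z(\underline t-\tau))\,\mathrm dt+g(z(\underline t),z(\underline t-\tau))\,\mathrm dW(t).
$$
Fix $R>\|\xi\|$ and set
$$
\sigma=T\wedge\inf\{t\ge0:|x(t)|\vee|z(t)|\ge R\},\qquad D(t)=\sup_{-\tau\le s\le t\wedge\sigma}|z(s)-x(s)|\le2R.
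$$
For $0\le s\le\sigma$, both $|z(\underline s)-x(s)|$ and $|z(\underline s-\tau)-x(s-\tau)|$ are at most $D(s)+(\eta_\Delta\wedge2R)$. So (H1), the Cauchy–Schwarz inequality, Doob's $L^2$ inequality and the Itô isometry give
$$
\mathbb ED(t)^2\le16(T+4)\ell_R^2\int_0^t\Big(\mathbb ED(s)^2+\mathbb E(\eta_\Delta\wedge2R)^2\Big)\mathrm ds,\qquad0\le t\le T.
$$
By Gronwall's lemma and bounded convergence, $\mathbb ED(T)^2\to0$ as $\Delta\to0$.

Let $\Delta$ be so small that $r_\Delta\ge R$, and consider the event $\{x^*\le R-1,\ D(T)<1\}$. On it, $|x|\vee|z|<R$ throughout $[-\tau,\sigma]$, so $\sigma=T$. By induction in (3.2), the truncation does not act up to time $T$. That is, $y=\xi$ on $[-\tau,0]$ and $u_k^\xi=z(t_k)$ for $t_k\le T$. Since $y$ interpolates these values linearly, $\sup_{[-\tau,T]}|y-x|\le D(T)+\eta_\Delta$ on this event. Thus, for every $\varepsilon>0$,
$$
\limsup_{\Delta\to0}\mathbb P\Big\{\sup_{[-\tau,T]}|y-x|>\varepsilon\Big\}\le\mathbb P\{x^*>R-1\}.
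$$
Letting $R\to\infty$ finishes the proof. ∎

**Proof of Theorem 2.** We interchange the limits $t\to\infty$ and $\Delta\to0$ by the Moore–Osgood argument. Fix $\xi\in C$ and $t\ge0$. Lemma 4.2 and the continuity of $x^\xi$ show that
$$
\|Y_{\underline t}^{\xi,\Delta}-x_t^\xi\|\longrightarrow0\qquad\text{in probability as }\Delta\to0. \tag{4.8}
$$
Hence, by (2.1),
$$
\varepsilon_\xi(t):=\limsup_{\Delta\to0}d_\Xi(\mu_t^\xi,\pi^\Delta)=\limsup_{\Delta\to0}d_\Xi(\mu_{\underline t}^{\xi,\Delta},\pi^\Delta).
$$
The uniform convergence in Theorem 1 gives $\varepsilon_\xi(t)\to0$ as $t\to\infty$. Since
$$
\limsup_{\Delta,\Delta'\to0}d_\Xi(\pi^\Delta,\pi^{\Delta'})\le2\varepsilon_{\mathbf 0}(t)\qquad\text{for every }t,
$$
(F2) shows that $\pi^\Delta$ converges to some $\pi\in\mathcal P(C)$ as $\Delta\to0$. It follows that $d_\Xi(\mu_t^\xi,\pi)=\varepsilon_\xi(t)\to0$ for every $\xi\in C$.

It remains to identify $\pi$. By (4.4), (4.8) and Fatou's lemma,
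$$
\mathbb E\|x_t^\xi-x_t^\zeta\|\le L\sqrt{1+\ell_R}\,\|\xi-\zeta\|\qquad\text{for }\xi,\zeta\in B(R).
$$
So each $Q_t$ is Feller, and $\pi Q_t=\lim_{s\to\infty}\mu_{s+t}^{\mathbf 0}=\pi$. If $\rho\in\mathcal P(C)$ is any invariant measure, bounded convergence gives
$$
d_\Xi(\rho,\pi)=d_\Xi(\rho Q_t,\pi)\le\int_Cd_\Xi(\mu_t^X,\pi)\,\rho(\mathrm dX)\longrightarrow0\qquad\text{as }t\to\infty.
$$
Therefore $\rho=\pi$. ∎

## 5 An example

When $\ell_R$ grows polynomially, (3.4) gives an exponential rate. We illustrate this with the system simulated in [8]:
$$
\begin{aligned}
\mathrm dx_1(t)&=\big(1-x_1(t)-3x_1^3(t)\big)\mathrm dt+x_2^2(t-1)\,\mathrm dW_1(t),\\
\mathrm dx_2(t)&=-\big(x_2(t)+3x_2^3(t)\big)\mathrm dt+x_1^2(t-1)\,\mathrm dW_2(t).
\end{aligned}
$$
Hypothesis (H1) holds with $\ell_R=1+9R^2$, and (H2) holds with $\alpha=4$ and $(a_1,a_2,a_3)=(\tfrac12,3,1)$. Since $2(a^2+ab+b^2)\ge(a+b)^2$, hypothesis (H3) holds with $V(x,\bar x)=\sum_i(x_i^2-\bar x_i^2)^2$ and $(b_1,b_2,b_3,b_4)=(2,0,3,1)$.

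Taking $R=e^{\lambda t_k/3}$ in (3.4), we obtain
$$
d_\Xi\big(\mu_{t_k}^{\xi,\Delta},\pi^\Delta\big)\le\big(9L+2\,\mathbb E\|\xi\|\big)e^{-\lambda t_k/3},\qquad\Delta\in(0,\hat\Delta],\quad k\ge1.
$$
The convergence seen in the experiments of [8] is therefore exponential, with constants that do not depend on the step size.

## 6 Summary

The boundedness and the attraction of the TEMSP are two cases of one maximal inequality on the time grid, whose constants do not depend on the step size. They give the numerical invariant measure and uniform convergence to it. Convergence in probability on bounded intervals then yields the exact invariant measure as the limit of the numerical ones.
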